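\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\sym}{\mathfrak{S}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Res}{\operatorname{Res}}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\begin{document}

\title{The alternating groups with a unitriangular basic set\\ in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every odd prime $p$, we list the integers $n$ for which the alternating group $\alt_n$ has a unitriangular $p$-basic set. The list comes from criteria for single blocks. We give a necessary and sufficient condition for all blocks in characteristic $3$, and for all blocks of weight $4$ in any odd characteristic.
\end{abstract}

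\section{Introduction}

A triangular shape of the decomposition matrix lets one label the simple modules of a finite group by ordinary characters. We use the following terminology.

\begin{Def}
A block or a finite group has a \emph{unitriangular basic set} if some set of rows of its decomposition matrix forms a square matrix which is unitriangular after reordering rows and columns. We call such a block \emph{good}, and any other block \emph{bad}.
\end{Def}

All blocks of symmetric groups are good. For an odd prime $p$, Brunat, Gramain and Jacon \cite{BGJ} proved that a $p$-block of $\alt_n$ is good if its weight is odd or its core is not self-conjugate. They also found by computer that the principal $3$-blocks of $\alt_{18}$ and $\alt_{19}$ are bad, while the $3$-block of $\alt_{23}$ with core $(3,1,1)$, which has the same weight, is good. Bernal \cite{Be} showed that blocks of weight $2$ are good. This leaves the blocks with a self-conjugate core $\gamma$ and weight $w=2d\geq4$.

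Write $p=2\ell+1$. A self-conjugate $p$-core $\gamma$ is described by integers $0<c_1<\dots<c_\ell$ such that $0,\pm c_1,\dots,\pm c_\ell$ are distinct modulo $p$. The numbers $\gamma_i-i+\frac12$ are the numbers $c-\frac p2-kp$ with $k\geq0$ and $c\in\{0,\pm c_1,\dots,\pm c_\ell\}$, and we have $p|\gamma|=\sum_j(c_j^2-j^2)$.

\begin{Th}\label{thm:3}
Let $p=3$. The block with self-conjugate core $\gamma$ and weight $2d\geq4$ is good if and only if $c_1>3(d-2)$, that is, if and only if $|\gamma|\geq3(d-2)^2$.
\end{Th}

\begin{Th}\label{thm:4}
Let $p\geq5$. The block with self-conjugate core $\gamma$ and weight $4$ is good if and only if $c_1+c_2>p$.
\end{Th}

\begin{Th}\label{thm:list}
Let $p$ be an odd prime. The group $\alt_n$ has a unitriangular $p$-basic set exactly in the following cases:
$$\begin{array}{ll}
p=3:& n\leq17\text{ or }n\in\{20,21,22,23,26,27,28,33,34,39,40,45\};\\
p=5:& n\leq19,\ 22\leq n\leq29\text{ or }n\in\{32,35,36\};\\
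p=7:& n\leq27\text{ or }n\in\{30,35,36\};\\
p\geq11:& n<4p\text{ or }n=4p+2.
\end{array}$$
\end{Th}

For $p\geq5$ and weight at least $6$ we find infinite families of bad blocks, but we do not classify all blocks. The prime $2$ is not considered.

Section~\ref{sec:set} collects the tools and derives a local obstruction from the necessary condition of \cite{BGJ}. In Section~\ref{sec:bad} we produce this obstruction using branching rules. We work modulo $2$ with the modules fixed by the sign twist, in the spirit of Hu's folding of the crystal \cite{Hu}. Section~\ref{sec:good} proves existence, using Tan's product order \cite{Ta} and cuspidal modules \cite{Kl2,TW}. The three theorems are deduced in Section~\ref{sec:end}.

\section{Blocks with a self-conjugate core}\label{sec:set}

\subsection{Setting}

The \emph{beads} of a partition $\lambda$ are the numbers $\lambda_i-i+\frac12$. The other half-integers are \emph{gaps}, and the classes of half-integers modulo $p$ are \emph{runners}. The words ``above'' and ``below'' refer to the order of these numbers. Adding a node of content $x$ moves a bead from $x-\frac12$ to $x+\frac12$.

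Put $c_0=0$ and $c_{-j}=-c_j$. Runner $j$ is the one on which the first gap of $\gamma$ is $c_j+\frac p2$, and $(\lambda^{-\ell},\dots,\lambda^\ell)$ is the corresponding $p$-quotient. Thus $(\lambda')^j=(\lambda^{-j})'$. The \emph{box} in row $r$ and column $s$ of $\lambda^j$ has \emph{level} $y=c_j+(s-r)p$. It stands for a rim hook with contents $y-\ell,\dots,y+\ell$. The levels of $\lambda$ are denoted $y_1\leq\dots\leq y_w$, and we write $\lambda\preceq\mu$ if $y_i(\lambda)\leq y_i(\mu)$ for all $i$.

Let $K$ be the Grothendieck group of a block of $\sym_n$, and let $\sigma$ be the sign twist. For a simple module $D$ put $d_{\lambda D}=[S^\lambda:D]$. If this is non-zero, we call $D$ a \emph{factor} of $\lambda$, and $\lambda$ a \emph{row} of $D$. We say that $D$ is \emph{fixed} if $\sigma D\cong D$.

The following facts hold for $\sym_n$ in characteristic $p$, and also for the complex Hecke algebra $\mathcal H_n$ at a primitive $p$th root of unity.

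\begin{itemize}
\item[(F1)] (See \cite{BG}.) Identify $\lambda$ with the product of Schur functions $\prod_js_{\lambda^j}(x_j)$, multiplied by the $p$-sign of $\lambda$. The virtual projective characters are the symmetric functions of the differences $x_a-x_b$ of the alphabets.

Consequently, for each $j$ the $[S^\lambda]$ with $\lambda^j=\emptyset$ form a basis of $K$. If $\lambda$ is a row of $D$, then $D$ has a row $\nu$ with $\nu^j=\emptyset$ and $\nu^a\supseteq\lambda^a$ for all $a\neq j$. If $\xi$ has weight $w-1$, then $\sum\pm[S^{\xi+\square}]=0$, where the sum is over all ways of adding a box.

\item[(F2)] (\cite{Ta}.) The $p$-regular label $\mu$ of $D$, which we call its \emph{top row}, satisfies $d_{\mu D}=1$, and $\lambda\preceq\mu$ for every row $\lambda$ of $D$.

\item[(F3)] (\cite{Kl,CR}.) Let $E_i,F_i$ be $i$-restriction and $i$-induction, with crystal operators $\tilde e_i,\tilde f_i$. Suppose that $\nu$ has no removable $i$-node and that $\lambda$ is $\nu$ with $r$ $i$-nodes added. The factors of $\lambda$ not killed by $E_i^r$ are the $\tilde f_i^rD$ with $D$ a factor of $\nu$, with the same multiplicities, and $E_i^{(r)}\tilde f_i^rD=D$. In particular they depend only on $\nu$ and $r$. The same holds with adding and removing interchanged.
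\end{itemize}

The reflection $s_i$ adds all addable $i$-nodes and removes all removable ones. With suitable signs it acts on the Grothendieck groups. Call $\lambda$ \emph{extremal} for $s_i$ if it has no addable or no removable $i$-node. By (F3), $s_i$ then maps the factors of $\lambda$ to those of $s_i\lambda$, preserving multiplicities.

Self-conjugate cores correspond to the alcoves cut out of $\{0<c_1<\dots<c_\ell\}$ by the walls $c_b-c_a=mp$ with $m\geq1$. A wall is crossed by one of
$$r_0=s_0,\qquad r_i=s_is_{-i}\quad(0<i<\ell),\qquad r_\ell=s_\ell s_{-\ell}s_\ell .$$
Crossing a wall commutes with $\sigma$ and preserves quotients. For the reflection exchanging runners $a$ and $b$ at the wall $c_b-c_a=mp$,
\begin{equation}\label{eq:ext}
\lambda\text{ is extremal if }\ \lambda^a_1+(\lambda^b)'_1\leq m .
\end{equation}

A \emph{prefix} (respectively \emph{suffix}) of a module is the multiset of residues in an initial (respectively final) segment of one of its residue sequences. The suffixes of $S^\lambda$ come from the skew shapes $\lambda/\nu$.

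For $a\neq b$, the \emph{root} $\beta=(a,b;h)$ is the multiset of residues added by moving a bead up a distance $h$, from runner $b$ to runner $a$. Let $T_\beta$ be the sum of all such moves, with Murnaghan--Nakayama signs. Up to sign it is an iterated commutator of the $F_i$. So it preserves virtual projective characters, and its adjoint $T^*_\beta$ kills every module which does not have $\beta$ as a suffix.

\subsection{Separated partitions}

In this subsection the block and the numbering of the runners are arbitrary. Fix a runner $j$ and put $\epsilon(a)=\operatorname{sgn}(a-j)$. Let $\theta_j$ be the additive function of multisets of residues with $\theta_j(a,b;h)=\epsilon(b)-\epsilon(a)$.

A \emph{$j$-inversion} is a bead on a runner $a$ lying above a gap on a runner $b$ with $\epsilon(a)<\epsilon(b)$. A partition is \emph{$j$-separated} if $\lambda^j=\emptyset$ and it has no $j$-inversion. A simple module is \emph{$j$-separated} if $\theta_j\leq0$ on all its suffixes. Every factor of a partition without $j$-inversions is $j$-separated.

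\begin{lemma}\label{lem:sep}
The decomposition numbers of the $j$-separated partitions and modules form a square unitriangular matrix. Each such module is equal in $K$ to its own Specht module plus a combination of larger ones. Here partitions are compared lexicographically by their beads on the runners $a>j$, from the top, and then by their gaps on the runners $a<j$, from the bottom.
\end{lemma}

\begin{proof}
Expand a $j$-separated module $D$ in the basis $\{\lambda^j=\emptyset\}$. Suppose that some term has an inversion between a bead on runner $j$ and a gap on a runner $b$. Take the lowest such gap over all terms, at distance $h$ from the top bead of runner $j$. Then $T^*_{(j,b;h)}$ maps the terms with this gap to distinct basis elements and kills the others. This contradicts the separation of $D$. Inversions with a gap on runner $j$ are excluded in the same way.

Any remaining inversion lies between the top bead and the first gap of runner $j$. Its position is therefore determined by its two runners, and the same argument applies. So the separated partitions and the separated modules are two bases of one lattice.

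Now repeatedly exchange two adjacent runners, always moving up the one with larger $\epsilon$. Separated partitions are extremal for these reflections and remain separated, and their order is unchanged. So we may assume that the first gaps of the core on the three groups of runners are very far apart. Let $r$ be the number of beads above a point midway between the first gap of runner $j$ and those of the upper group. Order the whole block lexicographically by the first $r$ rows and then by the columns.

By row removal \cite{Ja}, deleting a common first row of $\lambda$ and $\mu$ preserves $[S^\lambda:D^\mu]$. Apply this $r$ times and then twist by the sign. It follows that the largest row of a simple module has multiplicity one and determines the module. By (F1) this row has $\lambda^j=\emptyset$. Hence the basis $\{\lambda^j=\emptyset\}$ is unitriangular, and the lemma follows.
\end{proof}

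\subsection{An obstruction}

Return to a self-conjugate core. A \emph{BG-partition} is a self-conjugate partition with $\lambda^0=\emptyset$. Equivalently, none of its diagonal hook lengths is divisible by $p$ \cite{BG}. We write it as the set of these lengths, and call them its \emph{hooks}. If no two hooks add up to a multiple of $2p$, then the partition is $0$-separated and its positive beads lie on positive runners.

By (F1), the $\mathbb F_2$-space $K^\sigma/(1+\sigma)K$ has two bases: the fixed simple modules and the BG-partitions. The other self-conjugate partitions vanish in it, since their two constituents on $\alt_n$ agree on $p$-regular classes. So the matrix $M=(d_{\lambda D})$, with $\lambda$ a BG-partition and $D$ fixed, is invertible modulo $2$. Let $\tau_\lambda(D)\in\mathbb F_2$ be the coefficient of $\lambda$ in $D$; these are the entries of the inverse. We call $(\lambda,D)$ a \emph{link} if $d_{\lambda D}\neq0$ and $\tau_\lambda(D)=1$. Every BG-partition belongs to some link.

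\begin{lemma}\label{lem:link}
The block of $\alt_n$ is bad if, for $\mathcal H_n$, there is a link with $d_{\lambda D}\geq2$, or there are two links with the same $\lambda$ or the same $D$.
\end{lemma}

\begin{proof}
If the block is good, then $M$ is unitriangular in characteristic $p$ after reordering \cite[\S2.3]{BGJ}. Indeed, for fixed $D$, consider the character attached to the earlier of the two constituents of $D$ on $\alt_n$. It contains that constituent once and does not contain the other. So it lies below a BG-partition $\lambda$ with $d_{\lambda D}=1$, and $\lambda$ has no fixed factor whose constituents both come later.

The matrix $M$ for $\mathcal H_n$ has the same labels, is entrywise no larger, and is invertible modulo $2$. So it is unitriangular too. Its inverse is triangular for the same order, so its links are just its diagonal entries.
\end{proof}

Links with $\lambda$ extremal are preserved by wall-crossing.

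Put $e_0=E_0^{(2)}$, $e_i=E_iE_{-i}$ for $0<i<\ell$, and $e_\ell=E_\ell E_{-\ell}^{(2)}E_\ell$. Define $f_i$ similarly. These operators commute with $\sigma$ on the Grothendieck groups (for $i=\ell$, by the Serre relations). Modulo $2$, $f_i$ sends a BG-partition to the sum of those obtained by increasing one hook: a hook congruent to $\pm2i-1$ modulo $2p$ increases by $2$ if $i<\ell$, and a hook congruent to $p-2$ increases by $4$ if $i=\ell$. The operator $e_i$ reverses these moves. Hence
\begin{equation}\label{eq:tau}
\tau_\nu(e_iD)=\sum_{\lambda\in f_i\nu}\tau_\lambda(D),\qquad
\tau_\nu(f_iD)=\sum_{\lambda\in e_i\nu}\tau_\lambda(D),\qquad
\tau_\nu(E_0D)=\tau_{\nu\cup\{1\}}(D)\quad(1\notin\nu).
\end{equation}
In the same way, the operator $T^*_\beta$ which removes a hook $h$ gives
\begin{equation}\label{eq:van}
h\in\lambda\text{ and }\tau_\lambda(D)=1\ \Longrightarrow\ \text{the residues of }\tfrac{1-h}2,\dots,\tfrac{h-1}2\text{ form a suffix of every row of }D.
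\end{equation}

\section{Blocks without a unitriangular basic set}\label{sec:bad}

In this section all modules are $\mathcal H_n$-modules. By \cite{Ar}, $d_{\lambda D}$ is the value at $v=1$ of a coefficient $d_{\lambda D}(v)\in\mathbb N[v]$ of a canonical basis vector $G(D)$ of the Fock space \cite{LLT}. In our conventions $F_i$ adds a node with coefficient $v^{A-R}$, where $A$ and $R$ count the addable and removable $i$-nodes of larger content. Inequalities between Laurent polynomials are coefficientwise.

\subsection{Two lemmas}

\begin{lemma}\label{lem:swap}
Let $0<i<\ell$, and let $\rho$ be a BG-partition with no removable $\pm i$-node. Suppose that $f_i\rho$ has exactly two BG-terms $\nu>\nu^*$, both $0$-separated. Then there is a link $(\nu,D)$ with $D$ a factor of $\nu^*$.
\end{lemma}

\begin{proof}
Take a link $(\rho,D')$ and put $D=\tilde f_i\tilde f_{-i}D'$. This is a factor of both partitions by (F3). We have $\tau_\nu(D)+\tau_{\nu^*}(D)=1$ by \eqref{eq:tau}, and $\tau_{\nu^*}(D)=0$ by Lemma~\ref{lem:sep}.
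\end{proof}

Let $\nu$ have no addable $i$-node, and number its removable $i$-nodes $0,\dots,r$ by decreasing content. Write $\nu[k]$ for $\nu$ without node $k$; we call the set of the $\nu[k]$ a \emph{family}. Write $\nu_J$ for the partition which retains only the nodes in $J$ out of these $r+1$. Thus $s_i\nu[k]=\nu_{\{k\}}$.

\begin{lemma}\label{lem:flip}
Let $D$ be a simple module in the block of the $\nu[k]$ with $F_iD=0$, and put $\delta_k=v^{-k}d_{\nu[k],D}(v)$. For $1\leq t\leq r$ there is $a\in\mathbb N[v^{\pm1}]$ such that, for all $J$ of size $t$,
$$v^{\binom t2-\sum_{j\in J}j}\,d_{\nu_J,\,\tilde e_i^{r-t}D}(v)=\sum_{k\notin J}v^{\#\{j\in J:\,j<k\}-\#\{j\in J:\,j>k\}}\,\delta_k-a .$$
\end{lemma}

\begin{proof}
The sum on the right is the coefficient of $\nu_J$ in $E_i^{(r-t)}G(D)$, normalized as on the left. This vector is $G(\tilde e_i^{r-t}D)$ plus a non-negative combination of canonical basis vectors lying in the image of $E_i^{r-t+1}$. On the partitions $\nu_J$, such a combination is a multiple of $E_i^{(r-t+1)}\nu$, whose normalized coefficients all equal $1$.
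\end{proof}

Taking $t=1$ and $v=1$ gives the following statement. The same proof gives it with $E_i$ and $F_i$ interchanged.
\begin{equation}\label{eq:flip}
\text{On a family, }d_{\lambda D}+d_{s_i\lambda,s_iD}\text{ is a constant between }\max_\lambda d_{\lambda D}\text{ and }\sum_\lambda d_{\lambda D}.
\end{equation}

\subsection{Two families for $p\geq5$}

Let $B$ be the BG-partition of weight $2d$ with $B^1=(1^d)$. By \eqref{eq:ext}, it is extremal at every wall except the walls $c_1+c_j\in p\Z$ with $1\leq j\leq\ell$. So the number of links containing $B$ depends only on $d$ and on the integers $n_j=\lfloor(c_1+c_j)/p\rfloor$.

\begin{Prop}\label{prop:00}
If $c_1+c_2<p$ and $d\geq2$, the block is bad.
\end{Prop}

\begin{proof}
We find two links containing $B$. We may take $c_j=n_jp+j$, so that $c_1=1$ and $c_2=2$. For $i,j\in\{\pm1,\pm2\}$ put $[i,j]=\gamma\cup\{p+2i,(2d-1)p+2j\}$. Then $B=[1,-1]$.

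Let $D$ be a fixed factor of $B$. The residues of the hook $p-4$ involve only runners on which $B$ agrees with $\gamma$. They do not form a suffix of $\gamma$, since their removal would give a partition with the larger core $\gamma\cup\{p+4\}$. So $\tau_{[-2,2]}(D)=0$ by \eqref{eq:van}. Now $f_{\ell-1}[-2,1]=[-2,2]+[-1,1]$ and $f_\ell[-1,-1]=[-1,1]+B$. Therefore
$$\tau_B(D)=\tau_{[-2,1]}(e_{\ell-1}D)+\tau_{[-1,-1]}(e_\ell D).$$
If $e_{\ell-1}D\neq0$, then $D$ is a factor of $[2,-2]$ by (F3). This partition has no removable $\ell$-node, so $e_\ell D=0$. It is therefore enough to show that each of the two terms equals $1$ for some $D$.

For the second term this follows from $\tau_{[-1,-1]}(e_\ell S^B)=1$. For the first, apply Lemma~\ref{lem:swap} to $\rho=[-2,-2]$ and then apply $r_\ell$. We get a link $([-2,1],D')$ with $D'$ a factor of $[1,-2]$. Take $D=\tilde f_{\ell-1}\tilde f_{1-\ell}D'$.
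\end{proof}

\begin{Prop}\label{prop:01}
If $2c_1<p<c_1+c_2<2p$ and $d\geq3$, the block is bad.
\end{Prop}

\begin{proof}
Again we find two links containing $B$. We may take $c_1=\ell$, $c_2=\ell+2$ and $c_j=n_jp+j-2$ for $j\geq3$. We omit from the notation the hooks of $\gamma$ on the runners $j\geq3$. Put $q=2p$ and $H=(d-1)q+1$, and set
$$\begin{array}{lll}
R=\{1,q-1,H+2\},&A=\{3,q-3,H+2\},&B=\{3,q-1,H\},\\
R^*=\{1,q+3,H-2\},&A^*=\{3,q+3,H-4\},&B^*=\{3,q+1,H-2\}.
\end{array}$$
With $\nu=\{3,q-1,H+2\}$ and $\nu^*=\{3,q+3,H-2\}$, we have
$$e_1\nu=R+A+B,\qquad e_1\nu^*=R^*+A^*+B^*,\qquad f_0\{3,q-1,H-2\}=B+B^*.$$

First, $\tau_A(D)=0$ for every fixed factor $D$ of $B$. To see this, interchange the positions $\frac32$ and $\frac{q-3}2$, periodically, using reflections $s_i$ with $i\neq0,\pm1$. On the runners concerned $B$ agrees with a core, so it is extremal at every step. The image of $A$ has the hook $3$, and the image of $B$ is $\{q-3,q-1,H\}$. From the latter, using only the residues $0,\pm1$, one can remove $0$ and then $-1$ from the arm of $H$, or $0$ and then $1$ from its leg. So $\{-1,0,1\}$ is not a suffix, and \eqref{eq:van} applies.

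Take a link $(\nu,D')$ and put $D_1=\tilde e_1\tilde e_{-1}D'$. This is a factor of $R$, $A$ and $B$. As $A$ has no removable $0$-node, $\tau_R(D_1)=0$. Hence $\tau_B(D_1)=1$ by \eqref{eq:tau}.

Next take a link $(\{1,q+1,H\},D'')$ and put $\tilde D=\tilde e_0^2D''$. Then $\tilde D$ is a factor of $r_1A=\{1,q-1,H\}$, and $\tau_{r_1A}(\tilde D)+\tau_{r_1A^*}(\tilde D)=1$. Consider the nine partitions obtained by adding a $1$-node and a $(-1)$-node to $\{1,q-3,H\}$. Only $r_1A$ has two addable $0$-nodes, so it is the only row of $\tilde D$ among them. Thus $E_{\pm1}\tilde D=0$ by (F3). Applying \eqref{eq:flip} twice shows that $D_2=r_1\tilde D$ is a factor of $R$ and of $B$.

It follows that $\tau_A(D_2)=0$, and so $\tau_{A^*}(D_2)=1$. The only removable $0$-node of $R$ is the diagonal one. Hence $e_0D_2=0$, and the factors of $E_0D_2$ are factors of $\{q-1,H+2\}$. By Lemma~\ref{lem:sep}, this gives $\tau_{R^*}(D_2)=0$. Since $f_1D_2=0$, we obtain $\tau_B(D_2)=\tau_{B^*}(D_2)=1$. Finally $D_2\neq D_1$, because $f_1D_1\neq0$.
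\end{proof}

\subsection{The case $p=3$}

\begin{Prop}\label{prop:3}
If $p=3$ and $c_1<3(d-2)$, the block is bad.
\end{Prop}

\begin{proof}
Let $k,m\geq1$, and let $\nu_0$ have quotient $((1^m),\emptyset,(m))$ and core given by $c_1=3k+4$. The module $D_0=S^{\nu_0}$ is simple, by Lemma~\ref{lem:sep}. In a Rouquier block, the corresponding canonical basis vector is
\begin{equation}\label{eq:rock}
\sum_{r,t}v^{m+r-t}\,s_{(1^{m-t})}(x_{-1})\,s_{(t)}(x_0)s_{(1^r)}(x_0)\,s_{(m-r)}(x_1),
\end{equation}
where products of Schur functions stand for quotients, now without signs \cite{LM}. This gives $d_{\lambda D_0}(v)$ for every $\lambda$ which satisfies \eqref{eq:ext} at all walls beyond $c_1=3k+4$.

\medskip\noindent\emph{The case $c_1=3k-1$.} Here $d=k+1+m$ with $m\geq1$, and $\nu_0=\{5,11,\dots,6k-1\}\cup\{6d-1\}$. Put $D_1=\tilde f_0D_0$. Then $\tau_{\nu_0\cup\{1\}}(D_1)=1$.

For $r\geq1$, let \emph{period} $r$ consist of the three positions between $3r-3$ and $3r$, and let period $-r$ consist of their negatives. Put $U=\{-1,d\}\cup\{2,\dots,k\}$. Consider the configuration which agrees with $\nu_0$ outside the periods $\pm U$, has a single bead at the top of each period in $U$, and has a single gap at the bottom of each period in $-U$. For $a\in U$ and $b\in-U$, modify it as follows:
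\begin{itemize}
\item in $\xi_{ab}$, the bead of period $a$ and the gap of period $b$ are both in the middle;
\item in $\eta_a$, the bead of period $a$ is at the bottom;
\item in $\zeta_b$, the gap of period $b$ is at the top.
\end{itemize}
Thus $\xi_{-1,1}=\nu_0\cup\{1\}$.

Among these partitions only $\xi_{-1,1}$, $\eta_d$ and $\zeta_{-d}$ have a removable $0$-node, and each has just one. Removing it from $\eta_d$ gives the quotient $((1^m),(1),(m-1))$. By \eqref{eq:rock}, the coefficients of $\xi_{-1,1}$ and $\eta_d$ in $G(D_1)$ are $v^{m+k+1}$ and $v^{m+1}$. Since $\eta_d$ has no addable $2$-node and $D_1$ is fixed, $F_1D_1=F_2D_1=0$. We now apply $s_2,s_1,s_2$ in turn, keeping the names of the partitions.

For the first $s_2$, the $\eta_a$ are extremal, and each $\zeta_b$ forms a family with the $\xi_{ab}$. Each family contains at most one row of $D_1$. By Lemma~\ref{lem:flip}, after the reflection $\xi_{-1,1}$ has coefficient $0$, $\zeta_1$ has coefficient $v^{m+k+1}$, and the other $\zeta_b$ have coefficient $0$.

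For $s_1$, the $\xi_{ab}$ are extremal, and the $\eta_a$ and $\zeta_b$ form a single family. Its members $\eta_d$ and $\zeta_1$ have numbers $0$ and $k$. So $\delta_0=\delta_k=v^{m+1}$, and the other $\delta_j$ vanish. Taking $J=\{0\}$ and $J=\{k\}$ in Lemma~\ref{lem:flip}, we see that the subtracted term is bounded by both $v^{m+2}$ and $v^m$. It is therefore zero, and $\eta_{-1}$ acquires multiplicity $2$.

For the last $s_2$, the partitions $\eta_{-1}$ and $\xi_{-1,1}$ lie in the same family. By \eqref{eq:flip}, $\xi_{-1,1}$ acquires multiplicity at least $2$. We have found a link of multiplicity at least $2$ at
$$\lambda=\{1,7,\dots,6k-5\}\cup\{5,6d-5\}.$$

\medskip\noindent\emph{The case $c_1=3k-2$ with $k\geq2$.} The partition $\lambda$ has no addable $0$-node, so $s_0$ carries the link to this block.

\medskip\noindent\emph{The case $c_1=1$ with $d\geq5$.} Take the link $(\mu,D)$ just found for $c_1=4$ and weight $2(d-1)$. As $\mu$ has no removable $0$-node, $(\mu\cup\{1\},\tilde f_0D)$ is a link of the same multiplicity.

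\medskip\noindent\emph{The case $c_1=1$ with $d\in\{3,4\}$.} Take $k=1$ and $m=d-1$. Put $D_2=r_1D_0=S^{\{1,6d+1\}}$ and $D=\tilde e_0^2D_2$. Then $E_0D=S^{\{6d-1\}}$, so $(\{1,6d-1\},D)$ is a link and $e_0D=0$. Moreover $D$ is a factor of $(3d+1,1^{3d-1})$, which has no removable $2$-node, so $e_1D=0$. By \eqref{eq:tau}, $\tau_\lambda(D)=1$ for $\lambda=\{5,6d-5\}$ and for $\lambda=\{7,6d-7\}$. It suffices to show that one of these is a row of $D$.

They are $\nu_{\{0,4\}}$ and $\nu_{\{1,3\}}$ for $\nu=\{1,7,6d-5\}$ and $i=0$. We compute three of the $\delta_k$ for $D_2$. The partition $\nu[2]$ has component $(d-2,1)$ on runner $1$, so $\delta_2=0$ by \eqref{eq:ext} and \eqref{eq:rock}.

The quotient of $\nu[1]$ is $((3,1^{d-3}),\emptyset,(d-2))$. In the passage $s_1s_2s_1$ from $D_0$ to $D_2$, this quotient is extremal except at the first step. There it is member $0$ of the family with last component $(d-2)$ and first two components
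$$((3,1^{d-3}),\emptyset),\quad((2,1^{d-3}),(1)),\quad((1^{d-2}),(1^2)),\quad(\emptyset,(1^d)).$$
By \eqref{eq:rock} the coefficients in $G(D_0)$ are $0,0,v^{d-1},0$. (For $d=4$ the last quotient is not extremal at the wall $c_1=9$. However, all members $((j),(1^{4-j}),(2))$ of its family at that wall have coefficient $0$.) Hence $d_{\nu[1],D_2}(v)=v^{d-2}$. A fixed module $N$ of weight $w$ satisfies $d_{\lambda'N}(v)=v^wd_{\lambda N}(v^{-1})$ \cite{LLT}, so $d_{\nu[3],D_2}(v)=v^d$. Thus $\delta_1=\delta_3=\delta$, where $\delta=v^{d-3}$.

For $J=\{0,4\},\{0,1\},\{3,4\},\{1,3\}$, Lemma~\ref{lem:flip} gives the non-negative polynomials
$$2\delta-a,\qquad v^2(\delta+\delta_4)-a,\qquad v^{-2}(\delta_0+\delta)-a,\qquad v^{-2}\delta_0+v^2\delta_4-a.$$
If the first is zero, the next two force $v^2\delta_4\geq2\delta$ and $v^{-2}\delta_0\geq2\delta$. The last is then non-zero.
\end{proof}

\subsection{The case $p=5$}

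\begin{Prop}\label{prop:5}
For $p=5$, the blocks with the following values of $(c_1,c_2)$ are bad:
\begin{enumerate}
\item[(a)] $(3,4)$ and $(3,6)$, for $d\geq3$;
\item[(b)] $(4,8)$ and $(6,7)$, for $d\geq4$;
\item[(c)] $(4,8)$ and $(2,9)$, for $d=3$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Use the notation of the proof of Proposition~\ref{prop:01}. Apply Lemma~\ref{lem:swap} to $\{7,H-4\}$, followed by $r_0$ and $r_1$. This lets us choose $D'$ to be a factor of $\nu^*$ as well. Then $D_1$ is a factor of $A$ and $A^*$, with $\tau_A(D_1)=0$ and $\tau_B(D_1)=\tau_{B^*}(D_1)=1$.

Both $A$ and $A^*$ are extremal for $r_0$. Put $D=r_0D_1$. We have
$$f_1\{1,3,7,H\}=r_0A+r_0B^*,\qquad f_1\{1,3,11,H-4\}=r_0A^*+r_0B.$$
So $e_1D\neq0$ by \eqref{eq:tau}, and (F3) shows that $D$ is linked to both $r_0B$ and $r_0B^*$. This settles $(3,4)$. Both partitions are extremal for $r_2$, which settles $(3,6)$.

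(b) We start in the block $(4,7)$. Put $H=10d-11$ and
$$\lambda_1=\{3,9,11,H\},\ \ \lambda_2=\{3,9,13,H-2\},\ \ \lambda_3=\{3,9,17,H-6\},\ \ \lambda_4=\{3,9,19,H-8\}.$$
Apply Lemma~\ref{lem:swap} to $\{1,3,11,H-8\}$, followed by $r_2$ and $r_1$. We get a link $(\{3,9,13,H\},D')$ with $D'$ a factor of $\{3,9,19,H-6\}$. Then $D=\tilde e_1\tilde e_{-1}D'$ is a factor of all four $\lambda_i$. Write $\tau_i=\tau_{\lambda_i}(D)$.

The partition $\lambda_2$ has no removable $0$-node, so $\tau_{\{1,9,13,H\}}(D)=0$. The partitions $\lambda_1,\lambda_4$ have no removable $\pm2$-node. So $e_2D=0$, and $\tilde D=r_2D$ is a factor of $r_2\lambda_4$ and of $r_2\lambda_1=\{7,9,11,H\}$. The latter does not have the suffix $\{-1,0,1\}$. Hence $\tau_\lambda(D)=0$ whenever $7\in\lambda$. Now \eqref{eq:tau}, applied to $e_1\{3,9,13,H\}$ and $f_2\{3,9,13,H-6\}$, gives
$$\tau_2=\tau_3=\tau_1+1.$$

We have $f_1\{7,9,11,H-2\}=r_2\lambda_1+r_2\lambda_3$ and $f_1\{7,9,17,H-8\}=r_2\lambda_4+r_2\lambda_2$. So $e_1\tilde D\neq0$, and $\tilde D$ is a factor of all four $r_2\lambda_i$.

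The partition $r_2\lambda_3$ is extremal for $r_0,r_1,r_2$ applied in turn, and becomes $\{7,9,11,17,H\}$. This does not have the suffix $\{-1,0,1\}$. The same reflections take $r_2\lambda_1$ to $\{3,7,9,17,H+8\}$, so $\tau_1=0$ by \eqref{eq:van}. Thus $D$ is linked to $\lambda_2$ and $\lambda_3$, and $\tilde D$ is linked to their images, which lie in the block $(6,7)$. Both $\lambda_2$ and $\lambda_3$ are extremal for $r_0$, which leads to $(4,8)$.

(c) We first record two facts for $p=3$ and $d=3$.

For $n=18$, the module $D$ in the last case of Proposition~\ref{prop:3} has $\tau_\lambda(D)=1$ at all three BG-partitions. Since $\sum_\lambda\tau_\lambda(D)d_{\lambda D}$ is odd, its multiplicities at $\lambda^1=(1^3)$ and $\lambda^1=(2,1)$ have a positive even sum.

For $n=19$, the canonical basis vector computed in \cite[\S3.2.2]{BGJ} belongs to a fixed module $D$ with multiplicities $0,3,2$ at $\{19\}$, $\{1,5,13\}$, $\{1,7,11\}$. So $\tau_{\{1,5,13\}}(D)=1$. The projective indecomposable $F_0^{(3)}S^{\{5,11\}}$ gives a different column $(0,1,1)$ of $M$, so $\tau_{\{1,7,11\}}(D)=1$ too. This is a link of multiplicity $2$ at $\lambda^1=(1^3)$.

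Now let $p=5$, $c_1\in\{2,4\}$ and $c_2$ very large. Deleting the runners $\pm2$ gives the two blocks above, respectively. Deleting an empty or a full runner preserves decomposition numbers \cite{JM,Fa}. By (F2), a module whose top row has $\mu^{\pm2}=\emptyset$ has no row with $\lambda^2\neq\emptyset$. By (F1), its projective character is determined by the rows with $\lambda^{-2}=\emptyset$. The $p$-signs agree up to a constant factor. So each projective indecomposable character for $p=3$ is one for $p=5$, as a function of $x_{-1},x_0,x_1$.

The links are therefore present for $p=5$. By \eqref{eq:ext}, they persist as $c_2$ decreases to $9$ when $c_1=2$, and to $8$ when $c_1=4$.
\end{proof}

\section{Constructing unitriangular basic sets}\label{sec:good}

In this section we work in characteristic $p$. If $p=3$, put $c_2=\infty$.

\begin{Prop}\label{prop:good}
Let $d\geq2$. The block is good if $p=3$ and $c_1>3(d-2)$, or if $d=2$ and $c_1+c_2>p$.
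\end{Prop}

The proof takes up the whole section. Put $u_j=c_j-(d-2)p$. Then $u_1>0$ and $u_1+u_2>p$.

\subsection{An elimination process}

For a $\sigma$-stable set $X$ of simple modules put $m(\lambda)=\sum_{D\in X}d_{\lambda D}$. Start with all simple modules of the block. Suppose that $m(\lambda)=1$, with factor $D\in X$, and that either $D$ is not fixed or $\lambda=\lambda'$. Then delete $D$ and $\sigma D$ from $X$, and take the constituents of $\lambda$ on $\alt_n$ as the next one or two rows of a unitriangular matrix.

If $X$ becomes empty, the block is good. Suppose instead that the process stops at $X\neq\emptyset$. Then
\begin{equation}\label{eq:stuck}
m(\lambda)=1\ \Longrightarrow\ \lambda\neq\lambda',\text{ and the factor of $\lambda$ in $X$ is fixed.}
\end{equation}

\begin{lemma}\label{lem:X}
Every row of a member of $X$ is $\preceq$ the top row of a fixed member of $X$. If $X$ has a $j$-separated member, then it has a fixed one. No member of $X$ is $0$-separated.
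\end{lemma}

\begin{proof}
A maximal top row among the members of $X$ has $m=1$. So has the largest partition matched by Lemma~\ref{lem:sep} with a $j$-separated member of $X$. For $j=0$ this matching commutes with $\sigma$, since a unitriangular matrix has only one matching through non-zero entries. Now apply \eqref{eq:stuck}.
\end{proof}

For $a<0<b$, let $\kappa_{ab}$ be the core obtained from $\gamma$ by moving the bead $c_a-\frac p2$ to $c_b+\frac p2$. Put $\kappa_j=\kappa_{-j,j}$. Runners keep the labels they have for $\gamma$. Put $t_j=\frac{3p}2-u_j$, and let $g_j$ be the lowest gap of $\kappa_j$ on a positive runner. The hypothesis gives
\begin{equation}\label{eq:flat}
g_j>t_j .
\end{equation}
So in the interval $[-t_j,t_j]$ the positive runners of $\kappa_j$ are full and the negative ones are empty.

Let $V=\{c_1+p,c_2,\dots,c_\ell\}$ be the set of levels of boxes addable to $\kappa_1$ on positive runners. The \emph{test partitions} are the following, together with their conjugates.
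\begin{itemize}
\item For $u_j<\frac{3p}2$, $B_j$ is $\kappa_j$ with the bead $-t_j$ moved to $t_j$.
\item For $u_j<p$, $Z_j$ is $\kappa_j$ with the beads $p-t_j$ and $-\frac p2$ moved to $t_j$ and $\frac p2$.
\item For $u_1<\frac p2$ and $z,z'\in V$, let $\nu(z,z')$ be $\kappa_1$ with boxes of levels $z$ and $-z'$ added. Then $R(z,z')$ is $\nu(z,z')$ with the bead $p-t_1$ moved to $t_1-p$. Call the root of this move $\beta_0$.
\item For $u_1<\frac p2$ and $z\in V$, $R(z)$ is $\kappa_1$ with a box of level $z$ added and the bead $-t_1$ moved to $t_1-p$.
\end{itemize}

A BG-partition which is not $0$-separated has a box of level less than $\frac p2$ on a positive runner $j$. Then either $\lambda^j=(1^d)$, or $j=1$, $u_1<\frac p2$ and $\lambda^1$ has $d-1$ rows. So it is some $B_j$ or some $R(z,z)$. We list these partitions in the following order: first the $B_j$ with $c_j<c_1+p$, by increasing $j$; then the $R(z,z)$, by decreasing $z$; then the other $B_j$, by increasing $j$.

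The set $X$ has a fixed member, which is a factor of some BG-partition. Let $\Lambda$ be the first partition in the list with $m(\Lambda)\neq0$. We shall show that $\Lambda$ cannot exist.

Put $\Psi(B_j)=T_{(-j,j;2t_j)}\kappa_j$ and $\Psi(R(z,z))=T_{\beta_0}\Phi_z$. Here
$$\Phi_z=(x_b-x_{b'})(x_{-b}-x_{-b'})$$
is taken over the core $\kappa_1$, $b$ is the runner of $z$, and $b'$ is the runner of the next smaller element of $V$, or $0$ if there is none. As an exception, put $\Phi_z=s_{(2)}(x_{-2}-x_2)$ if $z=c_2<p$.

Modulo $2$ these virtual projective characters are $\sigma$-invariant, and the BG-part of $\Psi(\lambda)$ is $\lambda$ plus later terms. Since $M$ is invertible modulo $2$, the BG-part of such a character determines the parity of the coefficients of the fixed projective indecomposables. Hence each fixed member of $X$ has an odd coefficient in some $\Psi(\lambda)$ with $\lambda$ equal to or later than $\Lambda$. With (F2) and Lemma~\ref{lem:X}, this gives three properties.

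\begin{itemize}
\item[(X1)] No member of $X$ is $(\pm1)$-separated. If $\Lambda=B_j$ and no $R(z,z)$ follows it, no member of $X$ is $(\pm j)$-separated.

Indeed, each fixed member has a suffix $(-i,i;h)$ with $i\geq1$, respectively $i\geq j$.

\item[(X2)] Every row of a member of $X$ has at most $d$ positive and at most $d$ negative levels.

By symmetry it suffices to check the positive levels in the terms of the $\Psi(\lambda)$. They are counted by the nodes outside $\gamma$ with positive content congruent to $\ell+1$. This settles $\Psi(R(z,z))$, and also $\Psi(B_j)$ for $u_j>p$, as their roots do not contain that residue. For $u_j<p$, replace $\Psi(B_j)$ by $s_{(d)}(x_{-j}-x_0)s_{(1^d)}(x_j-x_0)$. This has the same BG-part, and its terms have at most $d$ positive levels by Pieri's rule.

\item[(X3)] Suppose that $u_1<\frac p2$ and $c_2<c_1+p$, so that $d=2$. We call this the \emph{crowded case}. The top row of each member of $X$ satisfies one of the following bounds, for a partition equal to or later than $\Lambda$:
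$$B_i:\ y_1\leq-c_i,\ y_2\leq p-c_i;\qquad R(z,z),\ z>c_2:\ y_2\leq-c_1;\qquad R(c_2,c_2):\ y_4\leq c_2.$$

Indeed, every term of the corresponding $\Psi$ satisfies the bound.
\end{itemize}

\subsection{Factors of the test partitions}

We regard our modules as modules for Khovanov--Lauda--Rouquier algebras \cite{BK}. Let $\Res_\beta$ be the restriction which splits off a suffix $\beta$. The module $\Res_\beta S^\lambda$ is filtered by modules $S^\nu\boxtimes S^{\lambda/\nu}$, and the character of $S^{\lambda/\nu}$ is given by standard tableaux \cite{Mu}. We need two facts from \cite{TW,Kl2}. In them $\theta$ is an additive function which vanishes on the null root.

\begin{itemize}
\item[(K1)] Let $\beta$ be a shortest suffix of a simple module $D$ among those with $\theta$ maximal. Then $\Res_\beta D=\bar D\boxtimes L$ is simple, $\theta\leq0$ on the suffixes of $\bar D$, and $\theta>0$ on the non-empty prefixes of $L$. The module $D$ is the simple head of the module induced from $\bar D\boxtimes L$. We write $D=(\bar D,L)$.
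\item[(K2)] The number of simple modules with residues $\beta$ and with $\theta>0$ on all non-empty prefixes equals the number of ways of writing $\beta$ as an unordered sum of positive roots with $\theta>0$.
\end{itemize}

In (K1), every suffix of $D$ is the sum of a suffix of $\bar D$ and a suffix of $L$. By adjunction for projective covers, every row of $\bar D$ is contained in a row of $D$. Likewise, every row of $D$ is obtained from a row of $\bar D$ by adding nodes along any prescribed residue sequence of $L$.

A rim hook with root $(a,b;h)$ is specified by saying which of the positions passed by the moving bead are beads. Let $L_\omega$ be the skew module for which the positions on positive runners are beads, those on negative runners are gaps, and those on runner $0$ are given, from the bottom, by the word $\omega$ in $\bullet$ (bead) and $\circ$ (gap). The next lemma is a variant of the description of cuspidal modules by ribbons in \cite{AD}.

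\begin{lemma}\label{lem:rib}
Let $\theta=\theta_0$ and $a<0<b$. For a root $(0,b;h)$, the only module counted by (K2) is $L_{\circ\cdots\circ}$. For a root $(a,b;h)$ passing at most two positions of runner $0$, the modules counted are the $L_\omega$ with $\omega\neq\bullet\circ$.
\end{lemma}

\begin{proof}
By (K2) the numbers of modules are $1$ and $1+|\omega|$, respectively. A prefix of a rim hook moves beads to gaps along disjoint intervals, so the listed modules have $\theta>0$ on all non-empty prefixes.

Apply (K2) to the function which counts the beads leaving positive runners. It shows that $L_{\circ\cdots\circ}$ has a single composition factor, up to multiplicity. The same holds for $L_{\bullet\cdots\bullet}$ by symmetry. The modules $L_{\circ\circ}$ and $L_{\bullet\bullet}$ have prefixes in which runner $0$ gains, respectively loses, two beads. So they differ, and neither shares a factor with $L_{\circ\bullet}$, which is therefore a multiple of the third simple module. Similarly $L_\circ\neq L_\bullet$.

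Finally, $T_\beta$ is an integral combination of monomials in the $F_i$. It thus defines an integer-valued linear function on characters, which is $\pm1$ on rim hooks. So all the multiplicities are $1$.
\end{proof}

The suffixes of $L_\omega$ move beads only from runner $a$ and from non-negative runners. So
\begin{equation}\label{eq:suf}
\theta_{-j}\leq0\text{ on the suffixes of }L_\omega,\text{ whenever }a>-j .
\end{equation}

\begin{lemma}\label{lem:type}
Let $D\in X$ be a factor of a test partition, and write $D=(\bar D,L)$ for $\theta=\theta_0$. Then $L=L_\omega$ for a root $(a,b;h)$ with $a<0<b$. The module $\bar D$ has core $\kappa_{ab}$ and weight at most $2$, with equality only for the root $\beta_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:flat}, a test partition has at most one gap on a positive runner lying below a bead on a non-positive runner, and the conjugate statement holds too. So in passing to a subpartition, the positive runners together gain at most one bead, and the negative runners together lose at most one. As $D$ is not $0$-separated, the suffix $\beta$ of (K1) has $\theta_0(\beta)\in\{1,2\}$.

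If $\theta_0(\beta)=2$, then (K2) shows that $\beta=(a,b;h)$ with $a<0<b$. The weight of $\bar D$ is $w-1-(c_b-c_a+h)/p$. In particular $h<3p$, and the claims follow from Lemma~\ref{lem:rib} and $u_1+u_2>p$.

Suppose that $\theta_0(\beta)=1$. After applying $\sigma$, we have $\beta=(0,b;h)$. By Lemma~\ref{lem:sep}, $\bar D$ has a $0$-separated row $\nu$. By (X1) and \eqref{eq:suf}, $\nu$ has a $(-1)$-inversion, and this must involve two negative runners. So $p\geq5$, $d=2$, and $\nu$ has at least two boxes. Its weight is $3-(c_b+h)/p$, so $c_1\leq c_b<p$.

The first gap of $\nu$ on runner $0$ is $-\frac p2$, so all its beads on negative runners lie below $-\frac p2$. As $\frac p2-c_1>-\frac p2$, this forces $\nu^{-1}=\emptyset$. All gaps of runner $-1$ then lie above those beads. So there is no such inversion, a contradiction.
\end{proof}

Recall that the two rows of a simple module of weight $1$ have consecutive levels. Write $\kappa_{ab}^{\,0}$ for $\kappa_{ab}$ with a box on runner $0$, and similarly $\kappa_j^0$. Its factors are $D_+$ and $D_-$, whose other rows have positive and negative level, respectively.

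\begin{lemma}\label{lem:test}
In Lemma~\ref{lem:type}, suppose that we are in the crowded case, that $c_b<c_1+p$, and that $\bar D$ has weight at most $1$.
\begin{enumerate}
\item[(a)] If no row of $\bar D$ has a box of positive level, then $y_3\leq c_1$ for all rows of $D$.
\item[(b)] If $\bar D$ has weight $0$ or is $D_\pm$, then $y_4\leq c_1+p$ for all rows of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $i=c_1+\ell+1$. In $L_\omega$, move each bead of runner $1$ to the next position of runner $a$. This prefix contains all nodes of residue $i$ and none of residue $i-1$. So a row $\lambda$ of $D$ contains a row $\nu$ of $\bar D$ such that the $i$-nodes of $\lambda/\nu$ move distinct beads of $\nu$ off runner $1$.

The levels of $\lambda$ greater than $c_1$ are counted by the $i$-nodes of $\lambda/\gamma$ of content at least $i$. In (a), if $b>1$ then $\nu/\gamma$ has one such node, and no bead of $\nu$ can produce another. If $b=1$ then $\nu/\gamma$ has none, and only one bead can produce one.

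In (b), $\nu/\gamma$ has no node of content at least $i+p$, and $\nu$ has no bead on runner $1$ above $c_1+\frac p2$. So $\lambda/\gamma$ has no $i$-node of content at least $i+p$.
\end{proof}

\begin{lemma}\label{lem:five}
Consider only the factors which have the residues of $\kappa_j$ as a prefix. If $u_j>p$, then $B_j$ has exactly one. If $u_j<p$, then those of $B_j$ are
$$(D_+,L_\bullet),\quad(D_-,L_\bullet),\quad(D_+,L_\circ),\quad(D_-,L_\circ),\quad(S^{\kappa_j},L_{\circ\bullet}),$$
and those of $Z_j$ are the first two. All have multiplicity one. Moreover $(D_-,L_\bullet)\notin X$.
\end{lemma}

\begin{proof}
If $u_j>p$, then $B_j/\kappa_j$ affords the simple module $L_\omega$ with $\omega$ empty, by \eqref{eq:flat}.

Let $u_j<p$. By \eqref{eq:flat}, the only partitions $\nu$ between $\kappa_j$ and $B_j$, or between $\kappa_j$ and $Z_j$, which leave a suffix with $\theta_0=2$ are $\kappa_j$ and $\kappa_j^0$. The shape $Z_j/\kappa_j^0$ affords $L_\bullet$. The shape $B_j/\kappa_j^0$ consists of two rim hooks and has the character of $L_\bullet\oplus L_\circ$. This accounts for the first four modules. Any other factor has the form $(S^{\kappa_j},L_\omega)$ with $\omega\in\{\circ\circ,\bullet\bullet,\circ\bullet\}$.

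Let $N$ be the number of positions of runner $j$ in $[-t_j,t_j]$. Each of these $L_\omega$ has the prefix $\pi$ which moves all $N$ beads to the next position of runner $-j$. The shape $Z_j/\kappa_j$ involves only $N-1$ of these positions, so it does not have the prefix $\pi$. Hence $Z_j$ has no further factor, and none of the first four modules has a residue sequence beginning with $\kappa_j$ followed by $\pi$.

The shape $B_j/\kappa_j$ affords $L_{\bullet\circ}$. Runner $0$ cannot gain or lose two beads in a prefix of it, so $L_{\circ\circ}$ and $L_{\bullet\bullet}$ do not occur. Cutting $L_{\bullet\circ}$ and $L_{\circ\bullet}$ along $\pi$ gives the same connected pieces. So they have equally many residue sequences beginning with $\pi$, and $L_{\circ\bullet}$ occurs exactly once.

Finally, let $\xi$ be $\kappa_j$ with the bead $-t_j$ moved to $t_j-p$. It has weight $w-1$ and $d$ negative levels. As $B_j=\xi+\square$, (F1) shows that $(D_-,L_\bullet)$ has a second row of the form $\xi+\square$. The new box does not have level $0$, since that gives $Z_j'$. If its level is positive, then by \eqref{eq:flat} the shape $(\xi+\square)/\kappa_j$ lacks the contents $t_j-p+\frac12$ and $-g_j+\frac12$. In that case $\xi+\square$ contains neither row of $D_-$. So the level is negative, and (X2) applies.
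\end{proof}

We need one more observation. Let $u_1<\frac p2$, and let $\lambda$ be some $R(z,z')$ or $R(z)$, or, in the crowded case, one of $B_2,Z_2,Z_2'$. Then $\lambda/\kappa_1$ has only one positive content congruent to $\ell$, and only one negative content congruent to $-\ell$. So runner $0$ cannot gain or lose two beads in a prefix of this shape. By Lemma~\ref{lem:five}, for a factor $D\in X$ of $\lambda$,
\begin{equation}\label{eq:B1}
\text{if $(a,b)=(-1,1)$, and $\bar D$ has weight $0$ or is $D_\pm$, then $D$ is a factor of $B_1$.}
\end{equation}

\subsection{Proof of Proposition~\ref{prop:good}}

\noindent\emph{Case 1: $\Lambda=B_j$.} We claim that every factor $D\in X$ of $B_j$, $Z_j$ or $Z_j'$ has $(a,b)=(-j,j)$.

Grant this. If $u_j<p$, Lemma~\ref{lem:five} shows that the only possible factor of $Z_j$ in $X$ is $(D_+,L_\bullet)$. This module is not fixed, so $m(Z_j)=m(Z_j')=0$ by \eqref{eq:stuck}. In all cases it follows that $m(B_j)=1$, which contradicts \eqref{eq:stuck}.

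To prove the claim, let $\lambda$ be the test partition in question. It contains $\kappa_{ab}$, so $-j\leq a$ and $b\leq j$. If the claim fails, then after applying $\sigma$ we have $a>-j$. So $j\geq2$ and $d=2$.

The shape $\lambda/\kappa_{ab}$ consists of a central part, with contents between $-t_j$ and $t_j$, and at most two outer rim hooks of length at most $c_j-c_1<2p$. By \eqref{eq:flat}, these parts are separated by missing contents. Let $\nu\subseteq\lambda$ be a row of $\bar D$. The central part can hold only its box of level $0$, and only if $c_j<p$. Each outer part can hold at most one box, and only if $c_j>c_1+p$. In every case $\nu$ has no $(-j)$-inversion. By \eqref{eq:suf}, $D$ is $(-j)$-separated.

By (X1), we are therefore in the crowded case, with $c_j<c_1+p$. So $\bar D$ has weight $0$ or is $D_\pm$. Let $\rho$ be a $(-j)$-separated row of $D$. Then $\rho/\gamma$ lacks some content within distance $\ell$ of $-c_j$. Also $\rho\supseteq\kappa_{ab}$, and $y_1(\rho)\geq-c_1-p$ by Lemma~\ref{lem:test}(b) applied to $\sigma D$. These facts force $y_1(\rho)>-c_j$.

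Since $y_2(\lambda)>-c_1$, the top row of $D$ can satisfy only the last bound in (X3). Thus $y_4\leq c_2$ for all rows of $D$, and so $j=2$ and $a=-1$. If $b=2$, then every row of $D$ has $y_4=c_2$, hence a box on runner $2$, contrary to (F1). So $b=1$. By \eqref{eq:B1}, $D$ is a factor of $B_1$. This contradicts the choice of $\Lambda$.

\medskip\noindent\emph{Case 2: $\Lambda=R(z_0,z_0)$.} Here $u_1<\frac p2$ and $m(B_1)=0$.

The shape $R(z,z')/\kappa_1$ consists of two boxes and a rim hook shorter than $p$, separated by missing contents. So its factors with $\bar D$ of weight $2$ correspond to the factors of $\nu(z,z')$. By \eqref{eq:ext}, these can be read off in a Rouquier block of weight $2$ \cite{CT}. There are simple modules $\bar D(z,z')$, with $\sigma\bar D(z,z')=\bar D(z',z)$, such that $\nu(z,z')$ contains $\bar D(z,z')$ once, and its other factors are of the form $\bar D(z_1,z_1')$ with $z_1\geq z$ and $z_1'\geq z'$. Suppose that the following holds:
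\begin{equation}\label{eq:goal}
\text{for all }z,z'\geq z_0,\text{ every factor of $R(z,z')$ in $X$ has $\bar D$ of weight $2$.}
\end{equation}
Then descending induction and \eqref{eq:stuck} give $m(R(z,z'))=0$ for all $z,z'\geq z_0$, a contradiction. There are three subcases.

\smallskip\noindent\emph{(i) $c_2>c_1+p$.} This includes $p=3$. The partitions $R(z,z')$ and $R(z)$ contain no $\kappa_{ab}$ other than $\kappa_1$. By \eqref{eq:B1}, none of their factors in $X$ has $\bar D$ of weight $0$.

The only subpartition of $R(z)$ with core $\kappa_1$ and positive weight is $\kappa_1$ with the box of level $z$. So the factors of $R(z)$ with $\bar D$ of positive weight are the $(\bar D,L_\bullet)$ with $\bar D$ a factor of that subpartition. They are not fixed. Descending induction on $z$ and \eqref{eq:stuck} give $m(R(z))=0$ for all $z$.

Now let $D\in X$ be a factor of $R(z,z')$ with $\bar D$ of weight $1$. After applying $\sigma$, $\bar D$ is a factor of $\kappa_1$ with the box of level $z$, and $L$ is a factor of the remaining shape. That shape has no positive content congruent to $\ell$, so $L=L_\bullet$. Then $D$ is a factor of $R(z)$, which is impossible. This proves \eqref{eq:goal}.

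\smallskip\noindent\emph{(ii) The crowded case with $z_0>c_2$.} Let $D\in X$ be a factor of $R(z,z')$ with $z,z'\geq z_0$. The top rows of $D$ and $\sigma D$ have $y_4>c_2$. By (X3), they both have $y_2\leq-c_1$. So $y_3\geq c_1$ for all rows of $D$ and of $\sigma D$. Also $\kappa_{ab}\subseteq R(z,z')$ gives $c_b,-c_a<c_1+p$.

If $\bar D$ has weight at most $1$, then Lemma~\ref{lem:test}(a) applies to $D$ or to $\sigma D$. Every row of that module then has $y_3=c_1$, hence a box on runner $1$. This contradicts (F1), so \eqref{eq:goal} holds.

\smallskip\noindent\emph{(iii) The crowded case with $z_0=c_2$.} Let $D\in X$ be a factor of $\Lambda$. The top rows of $D$ and $\sigma D$ have $y_1\geq-c_2$. By (X3), all levels of all rows of $D$ lie in $[-c_2,c_2]$. As in Case~1, (F1) forces $(a,b)=(-1,1)$.

The rows of $\bar D$ also have their levels in $[-c_2,c_2]$. So $\bar D$ has weight $0$, or is $D_\pm$, or is $\bar D(c_2,c_2)$. By \eqref{eq:B1} only the last is possible. Hence $m(\Lambda)=1$, contrary to \eqref{eq:stuck}. \qed

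\section{Consequences for the alternating groups}\label{sec:end}

Theorem~\ref{thm:3} follows from Propositions~\ref{prop:3} and~\ref{prop:good}, since $3|\gamma|=c_1^2-1$. Theorem~\ref{thm:4} follows from Propositions~\ref{prop:00} and~\ref{prop:good}.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
A group has a unitriangular basic set if and only if all its blocks are good. By \cite{BGJ,Be}, we need only consider self-conjugate cores $\gamma$ with $n=|\gamma|+2pd$ and $d\geq2$.

Let $p=3$. The values $c_1=1,2,4,5,7,8$ give $|\gamma|=0,1,5,8,16,21$, one in each class modulo $6$. By Theorem~\ref{thm:3}, their blocks of even weight are bad exactly from $n=18,19,29,32,46,51$ onwards, respectively. Larger cores give no bad block with $n<69$.

Let $p=5$. Propositions~\ref{prop:00}, \ref{prop:01} and~\ref{prop:5} give a bad block for every $n\geq n_0$ with $n\equiv n_0\pmod{10}$, as follows.
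$$\begin{array}{c|cccccccccc}
(c_1,c_2)&(1,2)&(1,3)&(1,8)&(2,4)&(3,4)&(4,8)&(2,9),(6,7)&(2,6)&(3,6)&(1,7)\\\hline
|\gamma|&0&1&12&3&4&15&16&7&8&9\\
n_0&20&21&42&33&34&45&46&37&38&39
\end{array}$$
There is no self-conjugate $5$-core of size $2$, $5$ or $6$, so the remaining $n$ involve only $d=2$. The only cores with $c_1+c_2<5$ are the first two in the table. Theorem~\ref{thm:4} finishes this case.

Let $p=7$. The cores
\begin{gather*}
(1,2,3),\ (1,2,4),\ (1,3,5),\ (1,4,5),\ (2,3,6),\ (2,4,6),\ (2,3,8),\\
(2,4,8),\ (1,3,9),\ (1,4,9),\ (1,2,10),\ (1,2,11),\ (1,4,12)
\end{gather*}
have sizes $0,1,3,4,5,6,9,10,11,12,13,16,21$, and Proposition~\ref{prop:00} applies to them. The core $(3,5,6)$ has size $8$, and Proposition~\ref{prop:01} applies to it. This excludes all $n\geq28$ except $30$, $35$ and $36$. There is no self-conjugate $7$-core of size $2$ or $7$, and $(3,5,6)$ is the only one of size $8$. Its block of weight $4$ is good by Theorem~\ref{thm:4}.

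Let $p\geq11$. Each $N$ with $0\leq N<2p$ and $N\neq2$, and also $N=2p+2$, is the size of a self-conjugate $p$-core with at most three hooks. Take $\emptyset$, $\{N\}$ or $\{1,N-1\}$, except that for $N=p$, $p+1$ and $2p+2$ take $\{1,3,p-4\}$, $\{3,p-2\}$ and $\{3,2p-1\}$. For such a core at least $\ell-3\geq2$ of the $c_j$ are less than $\frac p2$. So Proposition~\ref{prop:00} excludes all $n\geq4p$ except $4p+2$. That value remains because no partition of $2$ is self-conjugate.
\end{proof}

\end{document}
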